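\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\Box$\medskip}

\title{Short Proofs for Continuous Patrolling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the continuous patrolling game, an Attacker needs time $\alpha$ at a point of a network, and a unit speed Patroller tries to visit that point while he is there. Alpern, Bui, Lidbetter and Papadaki solved the game on every network for brief attacks: the value is $\alpha/(\mu+l\alpha/2)$, where $\mu$ is the total length and $l$ is the number of leaves. We give a short proof of their theorem, including the optimality of their strategies. The Patroller needs no tour of the network, only a local turning rule. The Attacker's bound holds because no patrol gains more in any part of the network than the time it spends there. The same bound proves their theorem on trees satisfying the Leaf Condition. With one further lemma we obtain the value on any network whose girth is at least $\alpha$.
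\end{abstract}

\section{Introduction}

The patrolling games of \cite{AMP} model a guard who must find an intruder before he finishes his work. In the continuous version, due to \cite{ALMP}, the attack has duration $\alpha$ and may take place at any point of a network $Q$, such as a road system or a pipeline. The value $V$ is the probability of interception under optimal play.

The main theorem of \cite{ABLP}, their Theorem~6, solves this game on an arbitrary network when attacks are brief. (We use the numbering of their arXiv version.) If $Q$ has length $\mu$ and $l$ leaf nodes, then $V=\alpha/(\mu+l\alpha/2)$, provided that no circuit is shorter than $\alpha$ and no leaf arc is shorter than $\alpha/2$. Their Theorem~7 solves the game on trees satisfying what they call the Leaf Condition. We simplify the proofs in two ways.

On the Patroller's side, the longest part of the original argument builds a tour that covers every arc twice and turns back only at leaves. This requires a refinement of Euler's Theorem. But the Patroller randomizes, so there is no reason for any one of her paths to cover the network. She can fix a cyclic order of the arcs at each node, start at random, and always leave by the next arc in the order.

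On the Attacker's side, the two theorems originally had separate proofs. One examines several types of patrol. The other puts a best response in a standard form and transfers it to an auxiliary network. We replace both by a single estimate that applies directly to every patrol.

The paper is organized as follows. Section~\ref{sec:def} defines the game and proves one bound for each player. Section~\ref{sec:brief} completes the proof of the main theorem (Theorem~\ref{thm:main}). Section~\ref{sec:trees}, on which that proof does not depend, treats the Leaf Condition (Theorem~\ref{thm:leaf}) and then all attack durations up to the girth (Theorem~\ref{thm:girth}). No result from the patrolling literature is assumed.

\section{Literature Review}

Eulerian networks and the line segment were solved by \cite{ALMP}. \cite{Garrec} proved that the value exists and studied three parallel arcs. The attack strategies of our Section~\ref{sec:attack}, the pauses at leaves, and the extremity set and $E$-patrolling strategy for trees are all due to \cite{ABLP}. Our Lemma~\ref{lem:attack} is closest in spirit to their Lemma~8, and our Lemma~\ref{lem:patrol} is the counting argument of their Theorem~2, applied to several paths at once.

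Tours that cover each arc twice without turning back were found by \cite{Sabidussi} and \cite{Eggleton}, and Eulerian tours with forbidden turns go back to \cite{Kotzig}. Our turning rule is the classical rule for tracing the faces of an embedded graph \citep{MT}. \cite{FPR} obtain a single tour by merging faces. Our observation is that the game can be solved without merging them.

\cite{ABLP} conjectured that their formula for trees holds without the Leaf Condition, and \cite{BL} proved this. In Section~\ref{sec:trees} we use the latter paper's decomposition into a core and short subtrees. We also use its attack strategy, which spreads the starting time over a long interval and weights the leaves by the equal branch density distribution from search games \citep{Gal}. We have not found Theorem~\ref{thm:girth} in the literature for networks with both circuits and short leaf arcs.

\section{The Game and Two General Strategies} \label{sec:def}

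The network $Q$ is a finite connected graph whose arcs are intervals of positive length. Loops and parallel arcs are allowed. We write $d$ for the shortest path metric, $\lambda$ for length, and $\mu=\lambda(Q)$. Points other than nodes are \emph{regular}. A \emph{passage} at a node is an end of an arc there, so a loop gives two passages. The \emph{leaf nodes} $x_1,\dots,x_l$ are the nodes with one passage, and their arcs, the \emph{leaf arcs}, have lengths $b_1,\dots,b_l$. If $Q$ is a line segment we put a node at its midpoint, so the leaf arcs are always distinct. The \emph{girth} $g$ is the least length of a circuit, with $g=\infty$ for a tree. The \emph{generalized girth} is
\[
g^*=\min\{g,2b_1,\dots,2b_l\}.
\]

A path $S$ has \emph{unit speed} if $d(S(t),S(t'))\le|t-t'|$ for all $t,t'$. A \emph{patrol} is a unit speed path $S:[0,\infty)\to Q$. An \emph{attack} is a pair $(x,\tau)$ with $x\in Q$ and $\tau\ge0$, and $S$ \emph{intercepts} it if $x\in S([\tau,\tau+\alpha])$. The Patroller maximizes the probability of interception and the Attacker minimizes it. We assume $0<\alpha\le2\mu$, since for larger $\alpha$ the Patroller has time to visit all of $Q$ during any attack.

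\subsection{The Leaf Attack Strategy} \label{sec:attack}

We describe a mixed attack by a finite measure on attacks, which we call \emph{mass}. Dividing by the total mass gives the probabilities.

\begin{definition}[Leaf attack strategy] \label{def:attack}
Let $e_i=\min\{b_i,\alpha/2\}$ and $B_i=\{y:d(y,x_i)<e_i\}$, and let $C=Q-\bigcup_iB_i$. Fix a time $M\ge 0$ with $M\ge e_i$ for all $i$. The \textbf{leaf attack strategy} consists of
\begin{enumerate}
\item the attacks $(y,M)$ with $y\in C$, with mass given by $\lambda$;
\item for each $i$, the attacks $(x_i,\tau)$ with $\tau\in[M-e_i,M+e_i]$, with mass given by Lebesgue measure in $\tau$.
\end{enumerate}
\end{definition}

The sets $B_i$ are disjoint and have lengths $e_i$, so the total mass is $\mu+\sum_ie_i$.

\begin{lemma} \label{lem:attack}
On any network, every patrol intercepts the leaf attack strategy with probability at most $\alpha/(\mu+\sum_ie_i)$.
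\end{lemma}

\begin{proof}
Fix a patrol $S$ and let $J=[M,M+\alpha]$. We claim that \emph{in each of the sets $C,B_1,\dots,B_l$, the mass intercepted is at most the time $S$ spends there during $J$}. These times add up to $\alpha$, so the claim proves the lemma.

The claim holds for $C$ because a unit speed path does not increase length.

Now consider $B_i$, and write $e=e_i$. The whole mass in $B_i$ is $2e$, so we may assume that $S$ spends less than $2e\le\alpha$ there during $J$. Let $s$ and $t$ be the first and last times in $J$ at which $S$ is outside the open set $B_i$. Any visit to $x_i$ is at least time $e$ away from both $s$ and $t$. A visit at a time $r\in(s-e,t+e)$ would therefore keep $S$ in $B_i$ throughout $(r-e,r+e)\subseteq J$, contrary to our assumption. So an intercepted attack on $x_i$ starts by time $s-e$ or ends no earlier than $t+e$. The mass of these attacks is at most $(s-M)+(M+\alpha-t)$, and $S$ is in $B_i$ throughout $[M,s)$ and $(t,M+\alpha]$.
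\end{proof}

\subsection{Patrolling a Family of Closed Paths}

\begin{definition}[Randomized periodic extension]
Take finitely many closed unit speed paths, with durations $L_j$ adding up to $L$. In their \textbf{randomized periodic extension}, the Patroller picks path $j$ with probability $L_j/L$, starts at a uniformly random instant of it, and repeats it forever. A point is \textbf{twice covered} if two visits to it can be marked, on the same path or on different paths, so that successive marked visits along each repeated path are at least $\alpha$ apart.
\end{definition}

\begin{lemma} \label{lem:patrol}
If all but finitely many points are twice covered, the randomized periodic extension intercepts every attack with probability at least $2\alpha/L$.
\end{lemma}

\begin{proof}
View the instants of the paths as disjoint circles of total length $L$. When an attack $(x,\tau)$ starts, the Patroller's instant is uniform on these circles. She intercepts the attack if this instant lies in the interval of length $\alpha$ before a marked visit to $x$. If $x$ is twice covered, the two intervals have union of length $2\alpha$.

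Any other point $x$ is a limit of twice covered points $y_n$. The set $S([\tau,\tau+\alpha])$ is closed, so it contains $x$ whenever it contains infinitely many $y_n$. By Fatou's lemma this has probability at least $2\alpha/L$.
\end{proof}

\section{Solving the Game for Brief Attacks} \label{sec:brief}

A walk along the arcs of $Q$ makes a \emph{U-turn} if it leaves a node by the passage through which it arrived. Closed walks are read cyclically and are traveled at speed $1$.

\begin{definition}[Double cover]
A \textbf{double cover} is a finite family of closed walks that together traverse each arc exactly twice and make U-turns only at leaf nodes.
\end{definition}

\begin{lemma} \label{lem:cover}
Every network has a double cover.
\end{lemma}

\begin{proof}
Order the passages at each node cyclically. After arriving by a passage, leave by the next one. This rule can be run backwards, so it permutes the directed arcs. The cycles of the permutation are closed walks that together use each arc once in each direction. A passage follows itself only at a leaf node.
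\end{proof}

\begin{lemma} \label{lem:pause}
Suppose $\alpha\le g$. Take any double cover and insert a pause of duration $\alpha$ at each leaf node. The randomized periodic extension of these paths intercepts every attack with probability at least $\alpha/(\mu+l\alpha/2)$.
\end{lemma}

\begin{proof}
Each leaf node is reached once, so $L=2\mu+l\alpha$. Each regular point is passed twice. A walk that returns to a point without making a U-turn contains a circuit. Hence between successive passes through a point, the Patroller either pauses at a leaf node or goes around a circuit, and both take time at least $\alpha$. So every regular point is twice covered, and Lemma~\ref{lem:patrol} applies.
\end{proof}

\begin{theorem}[\citealp{ABLP}, Theorem 6] \label{thm:main}
On any network with $l\ge0$ leaf nodes,
\[
V=\frac{\alpha}{\mu+l\alpha/2}\quad\text{for }\alpha\le g^*.
\]
The leaf attack strategy is optimal for the Attacker. The strategy of Lemma~\ref{lem:pause}, formed from any double cover, is optimal for the Patroller.
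\end{theorem}

\begin{proof}
Since $\alpha\le g^*$, we have $\alpha\le g$ and $e_i=\alpha/2$ for all $i$. A double cover exists by Lemma~\ref{lem:cover}, and the bounds of Lemmas~\ref{lem:attack} and~\ref{lem:pause} coincide.
\end{proof}

The theorem includes both strategies named by \cite{ABLP}. Their \emph{independent attack strategy} on the leaf nodes is the leaf attack strategy with $M=\alpha/2$. Their patrol $S_2^\alpha$ is that of Lemma~\ref{lem:pause} for a double cover consisting of a single walk $S_2$. The case $l=0$ is their Theorem~4.

The proof did not need a single walk, but for completeness we recall how to get one \citep[as in][Theorem~3.1]{FPR}. Start from the walks of Lemma~\ref{lem:cover}. While two walks share an arc, orient them to cross it in the same direction, begin both with that arc, and concatenate them. This does not change which pairs of passages are joined by turns. When no two walks share an arc, consecutive passages at each node belong to the same walk. As $Q$ is connected, only one walk remains.

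\begin{example}
Draw $K_4$ in the plane, give its arcs length $1$, and order the passages clockwise. Lemma~\ref{lem:cover} gives the four triangles. The Patroller picks a triangle at random and circles it from a random starting point. Each arc lies on two triangles, so for $\alpha\le3$ she intercepts any attack with probability at least $(1/2)(\alpha/3)=\alpha/6=V$.
\end{example}

\section{Trees and Longer Attacks} \label{sec:trees}

In this section we assume only that $\alpha\le g$, which is automatic for trees.

\begin{definition}[Extremity set]
The \textbf{extremity set} $E$ consists of the regular points $x$ for which some component of $Q-\{x\}$ has length less than $\alpha/2$. We put $v^*=\alpha/(\mu+\lambda(E))$.
\end{definition}

\subsection{The Core and the $E$-patrolling Strategy}

We split $Q$ into a connected \emph{core} $K$ and trees called \emph{branches}. Each branch hangs by a single arc from a node of $K$, its \emph{root}. Start with $K=Q$ and no branches. Suppose the branches at some leaf node of $K$ have total length less than $\alpha/2$. Shorten the arc of $K$ from that end, and join the removed piece to those branches to make one branch. Stop when this branch has length $\alpha/2$ or the arc is used up. Each such step either settles a leaf node for good or deletes an arc, so the process ends, possibly with $K$ a single point.

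\begin{lemma} \label{lem:core}
Each branch has length at most $\alpha/2$. The branches at any leaf node of $K$ have total length at least $\alpha/2$. The total length of all branches is $\lambda(E)$.
\end{lemma}

\begin{proof}
The first two statements hold by construction. A regular point outside $K$ cuts off a proper part of a branch, so it lies in $E$. If $x$ is interior to an arc of $K$, the closure of each component of $Q-\{x\}$ contains either a circuit or a leaf node of $K$ with its branches. So $x\notin E$.
\end{proof}

For a root $r$, let $D_r$ be a depth-first tour of all the branches at $r$. Its duration $|D_r|$ is twice their total length. If $K=\{r\}$, an \emph{$E$-tour} is $D_r$ performed twice. Otherwise, take a double cover of $K$ with a single walk (for a tree, a depth-first tour), and form an \emph{$E$-tour} by inserting two copies of each $D_r$ as follows.
\begin{enumerate}
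\item If $|D_r|\ge\alpha$, insert them consecutively at one pass through $r$.
\item If $|D_r|<\alpha$, then $r$ is not a leaf node of $K$, so it is passed at least twice. Insert them at two different passes.
\end{enumerate}
An \emph{$E$-patrolling strategy} is the randomized periodic extension of an $E$-tour. On trees this includes the strategies of that name in \cite{ABLP}.

\begin{lemma} \label{lem:Epatrol}
An $E$-patrolling strategy intercepts every attack with probability at least $v^*$.
\end{lemma}

\begin{proof}
The duration is $L=2\lambda(K)+4\lambda(E)=2(\mu+\lambda(E))$. Between successive passes of the core walk through a point, the Patroller goes around a circuit or performs $D_r$ at a leaf node $r$ of $K$. Both take time at least $\alpha$, so points interior to arcs of $K$ are twice covered. For a point of a branch at $r$, mark corresponding visits in the two copies of $D_r$. These are at least $\alpha$ apart in both directions, because either $|D_r|\ge\alpha$ or the copies lie at different passes. (If $K=\{r\}$, then $|D_r|=2\mu\ge\alpha$.) Now apply Lemma~\ref{lem:patrol}.
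\end{proof}

\subsection{Trees Satisfying the Leaf Condition}

A tree satisfies the \emph{Leaf Condition} if, apart from finitely many points, $E$ is the set of points on leaf arcs within $\alpha/2$ of their leaf nodes. In the notation of Definition~\ref{def:attack}, this set is $\bigcup_iB_i$. The \emph{$E$-attack strategy} of \cite{ABLP} is then the leaf attack strategy with $M=\max_ie_i$.

\begin{theorem}[\citealp{ABLP}, Theorem 7] \label{thm:leaf}
On a tree satisfying the Leaf Condition, $V=v^*$. The $E$-attack strategy and all $E$-patrolling strategies are optimal.
\end{theorem}

\begin{proof}
Here $\sum_ie_i=\lambda(E)$, so the bounds of Lemmas~\ref{lem:attack} and~\ref{lem:Epatrol} coincide.
\end{proof}

\subsection{All Attack Durations up to the Girth}

In general a branch may have several leaves (we do not count its root as a leaf). To compare intercepted mass with time once more, we need weights on these leaves.

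\begin{lemma} \label{lem:weights}
Let $T$ be a tree of length $e$ with a root $r$ of degree $1$. There are weights $w_i\ge0$ on its leaves, adding up to $1$, such that every unit speed path in $T$ from $r$ to $r$ of duration $u$ satisfies
\begin{equation} \label{eq:weights}
\sum_{i\text{ visited}}w_i(s_i+2e)\le u,
\end{equation}
where $s_i$ is the time between the first and last visits to leaf $i$.
\end{lemma}

\begin{proof}
We ignore nodes of degree $2$ and use induction on the number of leaves. With one leaf, reaching it and returning take time at least $2e$, which gives (\ref{eq:weights}).

Otherwise there are two leaves $A$ and $B$ whose arcs meet at a node. Let $c$ be the total length of these arcs. For $\theta\in[0,1]$, let $T_\theta$ be the tree in which their lengths are changed to $\theta c$ and $(1-\theta)c$. Then $T$ is one of the $T_\theta$, while $T_0$ and $T_1$ are the same tree, of length $e$ and with one leaf fewer. Take the weights for that tree. On $T_\theta$, split the weight $w$ of the merged leaf into $\theta w$ for $A$ and $(1-\theta)w$ for $B$.

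Given a path, keep the first and last visits to each leaf, and shorten the stretches before, between and after these visits. Saving time $\delta$ lowers the right side of (\ref{eq:weights}) by $\delta$ and the left side by at most $\delta$. So we may assume that the path follows shortest routes at speed $1$ through a finite list of leaves, with no immediate repetition. This list defines a path in every $T_\theta$. Let $F(\theta)$ be the left side of (\ref{eq:weights}) minus the right side. By induction $F(0)\le0$ and $F(1)\le0$, so it suffices to show that $F$ is convex.

The weights and times are affine in $\theta$, so $F$ has degree at most $2$. Its $\theta^2$ coefficient is $w(s_A'-s_B')$, where primes denote derivatives and $s_i=0$ for an unvisited leaf. Suppose $A$ is listed $k$ times and $B$ is listed $m$ times. Let $n$ count the entries of either leaf that lie between two entries of the other. Counting traversals of the two arcs gives
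\[
s_A'-s_B'=2c\,\big(\max\{k-1,0\}+\max\{m-1,0\}-n\big).
\]
If $k=0$ or $m=0$, then $n=0$. Otherwise $n\le k+m-2$, since the first and last of the $k+m$ entries are not counted. So the coefficient is nonnegative.
\end{proof}

\begin{theorem} \label{thm:girth}
On any network with $\alpha\le g$, we have $V=v^*$, and all $E$-patrolling strategies are optimal.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Epatrol}, only the upper bound is needed. Put the measure $\lambda$ on $K$, and in each branch, of length $e$ say, put $2ew_i$ on leaf $i$. Define mass as the product of this measure with Lebesgue measure on starting times in $[0,N]$. The total mass is $N(\mu+\lambda(E))$.

Restrict a patrol to $[0,N+\alpha]$, and extend it by at most $\alpha/2$ at each end so that it starts and finishes in $K$. The length of $K$ covered during $[\tau,\tau+\alpha]$ is at most the time spent in $K$ during that interval. Integrating over $\tau$, the mass intercepted in $K$ is at most $\alpha$ times the total time spent in $K$.

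The remaining time consists of countably many excursions into branches. Consider one of duration $u$, in a branch of length $e$. Since $2e\le\alpha$, Lemma~\ref{lem:weights} shows that it intercepts mass at most
\[
\sum_{i\text{ visited}}2ew_i(s_i+\alpha)\le\alpha\sum_{i\text{ visited}}w_i(s_i+2e)\le\alpha u.
\]
So the patrol intercepts mass at most $\alpha(N+2\alpha)$, and the interception probability is at most $v^*(1+2\alpha/N)$. Let $N\to\infty$.
\end{proof}

For trees, Theorem~\ref{thm:girth} is the result of \cite{BL}. It includes the value for the skewed stars in Theorem~8 of \cite{ABLP}. We do not reprove the optimality of the particular attack given there, and the attacks in the proof above are only shown to be nearly optimal.

\section{Conclusions}

The solution for brief attacks rests on two facts. A Patroller who turns back only at leaves, and pauses there, needs time at least $\alpha$ to return to a regular point. And against the leaf attack strategy, no patrol collects more mass in a region than the time it spends there. The second fact also settles trees satisfying the Leaf Condition, and variants of both give the value for all $\alpha\le g$. The formula can fail for every $\alpha$ slightly above $g$, as the three-arc network of \cite{Garrec} shows, so longer attacks on networks with circuits will need other methods.

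\end{document}
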